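\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
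\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hp}{H}

\begin{document}

\title{Local and global fields of definition for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Fields of moduli and index}
\label{sec:intro}

Let $X$ be a smooth projective connected curve of genus $g\geq 2$ over $\overline{\Q}$. Its \emph{field of moduli} is the number field $K$ fixed by those $\gamma\in\Gal(\overline{\Q}/\Q)$ for which $X^\gamma\cong X$. An extension $F$ of $K$ is a \emph{field of definition} if $X\times\Fb$ has a model over $F$. This does not depend on the $K$-embedding of $\Kb=\overline{\Q}$ in $\Fb$. We define the \emph{index} $I$ of $X$ to be the gcd of the degrees $[F:K]$ of the fields of definition which are finite over $K$. For a place $v$ of $K$, the \emph{local index} $I_v$ is defined in the same way from the finite extensions of $K_v$. Decomposing $F\otimes K_v$ into fields shows that $I_v\mid I$.

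The local-global problem for fields of definition asks how much the completions of $K$ know about $I$. D\`ebes and Douai~\cite{DD98} proved a local-global principle for Galois covers taken together with their group action, outside the special case of the Grunwald--Wang theorem. That exception involves only the prime $2$. For curves the principle is false:

\begin{theorem}[\cite{CH11}]
There is a curve with field of moduli $\Q$ which has a model over every completion of $\Q$, but no model over $\Q$.
\end{theorem}

This leaves the problem of deciding in which genera, and at which primes, the principle fails. We solve it for all odd primes. Given an odd prime $p$ and an integer $g\geq 2$, call the pair $(g,p)$ \emph{admissible} if
\begin{equation}\label{admissible}
g-1=p^3\left(ap+b\,\frac{p-1}{2}\right)\qquad\text{for some integers } a,b\geq 0.
\end{equation}

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $g\geq 2$.
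\begin{enumerate}[(i)]
\item If $(g,p)$ is not admissible, then for every curve of genus $g$ over $\overline{\Q}$, the prime $p$ divides $I$ if and only if it divides some $I_v$.
\item If $(g,p)$ is admissible, then there is a curve of genus $g$ over $\overline{\Q}$ which has a model over every completion of its field of moduli, and whose index is $p$.
\end{enumerate}
\end{theorem}

Thus the least genus in which the principle fails at $p$ is exactly
\[
1+\frac{p^3(p-1)}{2}.
\]
For large $g$ it fails if and only if $g\equiv 1\pmod{p^3}$, and for $p=3$ this criterion is valid for all $g\geq 2$. If $g-1$ is not divisible by the cube of an odd prime, then a curve with models everywhere locally has index a power of $2$.

Apart from~\cite{CH11}, the closest earlier result is the following.

\begin{theorem}[\cite{BL24}]\label{murphy}
Every Deligne--Mumford gerbe over a field is the residual gerbe of a point of the moduli stack of curves.
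\end{theorem}

One can deduce from it that failures of every order occur, already over $\Q$. Choose an extension of $\Q$ with group $G=(\Z/m\Z)^2$ and cyclic decomposition groups, and let $N$ be the augmentation ideal of $(\Z/m^2\Z)[G]$. For each subgroup $C$ we have $\Hp^1(C,N)=\Z/|C|\Z$, and the restriction maps are the natural projections. So $\Hp^1(\Q,N)$ contains a locally trivial class of order $m$. Poitou--Tate duality gives a locally neutral abelian gerbe of order $m$, to which Theorem~\ref{murphy} applies. This argument does not determine which genera occur. To our knowledge, neither half of Theorem~\ref{main} was previously known.

The field of moduli in part (ii) depends on $p$. We do not treat $p=2$, and we do not determine which higher powers of $p$ can divide $I$. For general facts about fields of moduli, see~\cite{Wei56} and~\cite{DE99}.

\section{Outline of proof}
\label{sec:outline}

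Throughout, $p$ is an odd prime and $\Gamma_F$ is the absolute Galois group of a field $F$.

For part (i), we replace $\Aut X$ by a Sylow $p$-subgroup $P$. Finding a model of $X$ then becomes an embedding problem with kernel $P$. We show that such a problem satisfies the Hasse principle when $P$ is close enough to being cyclic. In the remaining cases, the Riemann--Hurwitz formula for $X\to X/P$ forces~\eqref{admissible}.

For part (ii), we construct an \'etale cover $Z\to Y$ of degree $p^2$ between genus $1$ curves over a number field. We also construct a divisor class on $\Zb$ which contains a rational divisor on some twist of $Z\to Y$ over each completion, but on no global twist. This class defines a cyclic cover $C\to\Zb$ of degree $p$. The curve $X$ is the normalized fiber product
\begin{equation}\label{square}
\vcenter{\xymatrix{X \ar[r] \ar[d] & C \ar[d] \\ \overline{W} \ar[r] & \Yb,}}
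\end{equation}
where $W\to Y$ has degree $1$ or $2$ and serves to adjust the genus. Sharif~\cite{Sha15} uses a fiber product with a double cover in a similar way, to pass from genus $1$ curves of given period and index to curves of higher genus.

Suppose that the field of moduli of $X$ is contained in $K$, and put $A=\Aut X$. Let $\Pi$ be the group of automorphisms of the field $\Kb(X)$ which fix $K$ pointwise. It is a profinite group, and there is an exact sequence
\[
1\to A\to \Pi\to\Gamma_K\to 1.
\]
By Weil's criterion~\cite{Wei56}, $F$ is a field of definition if and only if $\Gamma_F\to\Gamma_K$ lifts to a continuous homomorphism $\Gamma_F\to\Pi$. The next lemma is a form of a theorem of D\`ebes and Emsalem~\cite{DE99}.

\begin{lemma}\label{points}
Let $\Pi'\subset\Pi$ be an open subgroup with image $\Gamma_{K'}$. Let $Y$ be the curve over $K'$ with function field $\Kb(X)^{\Pi'}$, so that $\Yb=X/(\Pi'\cap A)$. If $F/K'$ is finite and $Y(F)$ is nonempty, then $F$ is a field of definition of $X$.
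\end{lemma}

\begin{proof}
Completing at an $F$-point embeds $F(Y)$ in $F((t))$. Extend this to a $\Kb$-embedding of $\Kb(X)$ in the algebraic closure of $F((t))$, which is the union of the fields $F'((t^{1/m}))$ with $F'/F$ finite. The group $\Gamma_F$ acts continuously on this union through the coefficients. It fixes $F(Y)$, and hence preserves the Galois extension $\Kb(X)$. This is the required lift.
\end{proof}

We will use the following approximation lemma twice.

\begin{lemma}\label{approx}
Let $\Omega/K$ be a Galois extension of number fields. For $v$ in a finite set of places of $K$, let $F_v/K_v$ be a finite extension. Then $K$ has an extension of degree $d=\prod [F_v:K_v]$ which is linearly disjoint from $\Omega$, and whose completions above each such $v$ are all isomorphic to $F_v$.
\end{lemma}

\begin{proof}
For each $v$, choose a monic polynomial of degree $d$ over $K_v$ which defines a product of copies of $F_v$. Approximate these by a polynomial over $K$ which is Eisenstein at one further prime, unramified in $\Omega$. Now apply Krasner's lemma.
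\end{proof}

Finally, we recall what we need from Poitou--Tate duality. For a finite Galois module $N$, write $N^\vee=\Hom(N,\Kb^*)$.

\begin{lemma}\label{duality}
Let $K$ be a number field and $N$ a finite $\Gamma_K$-module of $p$-power order.
\begin{enumerate}[(a)]
\item Let $S$ be a finite set of places containing those above $p$ and $\infty$ and those where $N$ is ramified. The classes in $\Hp^1(K,N)$ and $\Hp^1(K,N^\vee)$ unramified outside $S$ have images in $\bigoplus_{v\in S}\Hp^1(K_v,N)$ and $\bigoplus_{v\in S}\Hp^1(K_v,N^\vee)$ which are exact annihilators of each other.
\item Suppose that every continuous cocycle $c\colon\Gamma_K\to N^\vee$ satisfying $c(\gamma)\in(\gamma-1)N^\vee$ for all $\gamma$ is a coboundary. Then $\Hp^2(K,N)\to\prod_v\Hp^2(K_v,N)$ is injective, and $\Hp^1(K,N)\to\bigoplus_{v\in S}\Hp^1(K_v,N)$ is surjective for every finite $S$.
\end{enumerate}
\end{lemma}

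\begin{proof}
Part (a) is contained in~\cite[Theorem~I.4.10]{Mil06}. In (b), Chebotarev's theorem shows that a class in $\Hp^1(K,N^\vee)$ which vanishes at almost all places is zero. Both conclusions then follow from the same duality theorem; see also~\cite[\S I.9]{Mil06}.
\end{proof}

\section{Embedding problems}
\label{sec:embedding}

In this section, $K$ is a number field containing $\mu_p$. We are given an exact sequence of finite $p$-groups
\[
1\to P\to H\to\Gal(\Omega/K)\to 1.
\]
A \emph{solution} over $F$ is a continuous lift of $\Gamma_F\to\Gal(\Omega/K)$ to $H$. It need not be surjective. When $P$ is abelian it is a $\Gamma_K$-module, and the obstruction to a solution lies in $\Hp^2(F,P)$.

\begin{proposition}\label{hasse}
Suppose that there is a solution over every completion of $K$. Then there is a solution over $K$ in each of the following cases:
\begin{enumerate}
\item $P$ is cyclic, or $|P|\leq p^2$;
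\item $P$ is abelian, and has a cyclic subgroup $P_0$ of index $p$ on which some open normal subgroup $\Gamma'\subset\Gamma_K$ of index $1$ or $p$ acts by the cyclotomic character;
\item $P$ is nonabelian, and has a cyclic subgroup of index $p$.
\end{enumerate}
\end{proposition}

\begin{definition}
Let $N$ be a finite abelian $p$-group on which $\Gamma_K$ acts through a $p$-group. We call $N$ \emph{small} if it has a stable cyclic subgroup of index at most $p$, or a stable subgroup of order at most $p$ with cyclic quotient.
\end{definition}

The calculation below is of the kind introduced by Dvornicich and Zannier~\cite{DZ01}, who treat $(\Z/p\Z)^2$.

\begin{lemma}\label{small}
A small module satisfies the hypothesis of Lemma~\ref{duality}(b).
\end{lemma}

\begin{proof}
Duality exchanges the two conditions in the definition. As $\mu_p\subset K$, the dual of a small module is therefore small. So let $N$ be small, and let $c$ be a cocycle with $c(\gamma)\in(\gamma-1)N$ for all $\gamma$. We must show that $c$ is a coboundary.

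The cocycle factors through the image $G$ of $\Gamma_K$ in $\Aut N$. If $G$ is cyclic we are done. Since $p$ is odd, this includes the case where $N$ is cyclic. Otherwise write $N=\langle e\rangle\oplus\langle f\rangle$, with $e$ of order $p^j$ and $f$ of order $p$, in such a way that one of the summands is stable. The elements of $G$ have the form
\begin{align*}
e&\mapsto\lambda e, & f&\mapsto f+u\,p^{j-1}e &&\text{if $\langle e\rangle$ is stable},\\
e&\mapsto\lambda e+uf, & f&\mapsto f &&\text{if $\langle f\rangle$ is stable},
\end{align*}
with $\lambda\equiv 1\pmod p$. In both cases $(\lambda,u)$ embeds $G$ in the product of a cyclic $p$-group and $\Z/p\Z$. As $G$ is not cyclic, it contains $\tau=(1,1)$. It is therefore generated by $\tau$ and an element $\sigma=(\lambda,0)$ with $\lambda\neq 1$. After subtracting a coboundary, we have $c(\sigma)=0$.

In the first case, $c(\tau)=(\tau-1)(if)$ for some $i$. Since $\sigma$ fixes $f$, the cocycle $c$ is the coboundary of $if$.

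In the second case, $c(\tau)=if$ for some $i$. Then $c(\sigma\tau)=if$ lies in $(\sigma\tau-1)N$, so $if=m((\lambda-1)e+f)$ for some $m$. Since $(\lambda-1)e\neq 0$, we must have $p\mid m$. Hence $c=0$.
\end{proof}

We now prove Proposition~\ref{hasse}.

\paragraph{Case 1: $P$ cyclic, or $|P|\leq p^2$.}
Here $P$ is small. The obstruction in $\Hp^2(K,P)$ is locally trivial, so it vanishes by Lemmas~\ref{small} and~\ref{duality}(b).

\paragraph{Case 2: $P$ abelian.}
Let $P(-1)$ be the twist of $P$ by the inverse of the cyclotomic character. The subgroup $P(-1)^{\Gamma'}$ is stable under $\Gamma_K$ and contains $P_0$. If it equals $P_0$, then $P$ is small. If not, it is all of $P(-1)$. Then $\Gamma_K$ acts on $P^\vee=\Hom(P(-1),\Q/\Z)$ through the cyclic group $\Gamma_K/\Gamma'$. Either way Lemma~\ref{duality}(b) applies, and the obstruction vanishes.

\paragraph{Case 3: $P$ nonabelian.}
By~\cite[Theorem~5.4.4]{Gor80}, there is a $j\geq 2$ such that
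\[
P=\langle x,y \mid x^{p^j}=y^p=1,\ yxy^{-1}=xz\rangle,\qquad z=x^{p^{j-1}}.
\]
The following subgroups are characteristic, and hence normal in $H$: the commutator subgroup $\langle z\rangle$; the center $\langle x^p\rangle$; the group $\langle y,z\rangle$ of elements of order dividing $p$; and the abelian group $B=\langle x^p,y\rangle$ of elements of order dividing $p^{j-1}$. In particular $P/\langle z\rangle$ is small.

Let $S$ consist of the places above $p$ and $\infty$ and those ramified in $\Omega$. For $v\in S$, choose a local solution $s_v$. By Lemmas~\ref{small} and~\ref{duality}(b), there is a global lift $\bar s\colon\Gamma_K\to H/\langle z\rangle$. By the same lemmas, we may twist $\bar s$ by a cocycle so that at each $v\in S$ it is conjugate under $P/\langle z\rangle$ to the reduction of $s_v$. Let $t\colon\Gamma_K\to H/B$ be the reduction of $\bar s$.

We claim that $t$ lifts to $H$ at every place. This is clear for $v\in S$, and at the places where $t$ is unramified. At any other place, $\bar s$ factors through the tame Galois group. That group has generators $\phi,\iota$ and the relation $\phi\iota\phi^{-1}=\iota^q$, where $q$ is the size of the residue field. Lift $\bar s(\phi)$ and $\bar s(\iota)$ to elements $h\in H$ and $w\in P$. Then $w\notin B$, and
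\[
hwh^{-1}\in w^q\langle z\rangle.
\]
As $w^q\notin B$, conjugation by $y$ permutes the coset $w^q\langle z\rangle$ transitively. After multiplying $h$ on the left by a power of $y$, we get $hwh^{-1}=w^q$. This has not changed $h$ modulo $B$, so $\phi\mapsto h$, $\iota\mapsto w$ is a local lift of $t$.

The obstruction to lifting $t$ is thus a locally trivial element of $\Hp^2(K,B)$, where $\Gamma_K$ acts through $t$. The module $B$ is small, because $\langle x^p\rangle$ has index $p$ in it. So $t$ lifts, and the proposition is proved.

\section{Genus 1 curves}
\label{sec:genus1}

Let $Z$ be a principal homogeneous space for an elliptic curve $E/K$. Put $Y=Z/E[p]$, and let $\pi\colon Z\to Y$ be the quotient map. For $\eta\in\Hp^1(F,E[p])$, write $Z^\eta\to Y\times F$ for the corresponding twist of $\pi$. Let $\Lambda$ be a divisor on $\Zb$ whose class is invariant under $\Gamma_K$ and under translation by $E[p]$. Its class is then Galois-invariant on every $Z^\eta$. We say that $F$ \emph{splits} $(Z,\Lambda)$ if, for some $\eta$, this class contains an $F$-rational divisor on $Z^\eta$.

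\begin{proposition}\label{genus1}
Let $\epsilon\in\{0,1\}$. There exist a number field $K$, data $E,Z,\Lambda$ as above with $\Lambda$ not principal, and a $K$-rational divisor $D$ of degree $p$ on $Y$, such that
\begin{enumerate}[(a)]
\item $p\Lambda$ is linearly equivalent to $\epsilon\,\pi^*D$;
\item every completion of $K$ splits $(Z,\Lambda)$;
\item some extension of degree $p$ splits $(Z,\Lambda)$, and no extension of degree prime to $p$ does.
\end{enumerate}
\end{proposition}

The obstruction to finding a rational divisor in an invariant class is an element of the Brauer group, which we denote by $\ob$. Let $m$ be odd and let $x\in\Hp^1(F,E[m])$. On the twist of $E$ by the translations given by $x$, the class of $m(O)$ is invariant, as is the class of $(R)-(O)$ for $R\in E(F)$. We have
\begin{equation}\label{obstruction}
\ob\bigl(m(O)\bigr)=\pm\tfrac12\,x\cup x,\qquad
\ob\bigl((R)-(O)\bigr)=\pm\,\delta_m(R)\cup x
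\end{equation}
in $\Br(F)[m]$. Here $\delta_m$ is the Kummer map, and the cup product is formed with the Weil pairing $e_m$. The first formula expresses the fact that the period-index obstruction is a quadratic form whose bilinear form is the cup product~\cite{Zar74,ONe02}. The second is Lichtenbaum's description of the Tate pairing~\cite{Lic69}. The signs depend only on conventions, and will not matter.

Fix an elliptic curve $E/\Q$ with $\Gal(\Q(E[p^3])/\Q)=\GL_2(\Z/p^3\Z)$; for instance, $y^2+y=x^3-x$ will do~\cite[\S5.5]{Ser72}. Let $\Sigma$ denote the set of places, in whichever field is at hand, lying above $p$, $\infty$, or a bad prime of $E$. By Lemma~\ref{approx}, there is a number field $K_0$ such that $\Omega=K_0(E[p^3])$ still has group $\GL_2(\Z/p^3\Z)$ over $K_0$, and all places in $\Sigma$ split completely in $\Omega$. In particular, $\Omega/K_0$ is unramified everywhere. Choose a basis $Q_1,Q_2$ of $E[p^3]$, and put
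\[
n=p^2,\qquad T_1=p^2Q_1,\qquad T_2=p^2Q_2.
\]

In both cases, $K$ will lie between $K_0$ and $\Omega$, and $L=K(E[p])$ will have degree $p$ over $K$. A generator $\sigma$ of $\Gal(L/K)$ will act by
\[
\sigma T_1=T_1,\qquad \sigma T_2=T_1+T_2.
\]
Since $p$ is odd, $\sum_{i=0}^{p-1}\sigma^iT_2=0$. Hence $\sigma\mapsto T_2$ defines a cocycle on $\Gal(L/K)$. Let $\xi_0\in\Hp^1(K,E[p])$ be its inflation.

\begin{lemma}\label{reciprocity}
Let $\psi\in\Hom(\Gamma_K,\Z/p\Z)$ be unramified at all places inert in $L$, and put $\xi=\xi_0+\psi T_1$. Let $\beta\in\Br(K)[p]$. Suppose that, among the places which split in $L$, there is exactly one place $\fp$ with $\inv_\fp\beta\neq 0$, and that $\psi$ is nonzero on $\Gamma_{K_\fp}$. Then the equation
\[
\beta=\xi\cup\eta,\qquad\eta\in\Hp^1(F,E[p]),
\]
is solvable when $F$ is a completion of $K$, but not when $[F:K]$ is finite and prime to $p$.
\end{lemma}

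\begin{proof}
If $v$ splits in $L$, then $\xi_0$ vanishes at $v$, so $\xi=\psi T_1$ there. If $v$ is inert, then at $v$ the character $\psi$ is a multiple of the character $\sigma\mapsto 1$ of $\Gal(L/K)$. So $\psi T_1$ is locally the coboundary of a multiple of $T_2$, and $\xi=\xi_0$ there.

It follows that $\xi$ is nonzero at $\fp$. It is also nonzero at each inert place, as one sees by projecting to $E[p]/\langle T_1\rangle$. At all these places the equation is solvable by Tate local duality. At the remaining places $\beta$ vanishes.

Now suppose that $\eta$ is a solution over a finite extension $F$. The Brauer class $\psi T_1\cup\eta$ has the same invariants as $\beta$ above the split places, and is trivial above the inert ones. The sum of its invariants is therefore $[F:K]\inv_\fp\beta$. This sum is zero, so $p\mid[F:K]$.
\end{proof}

We will take $Z$ to be the twist of $E$ by a class $x\in\Hp^1(K,E[n])$. Then $\pi$ is geometrically multiplication by $p$, and $Y$ is the twist of $E$ by $\bar x=[p]_*x\in\Hp^1(K,E[p])$. Moreover $Z^\eta$ is the twist of $E$ by $x+\eta$, where we use the inclusion $E[p]\subset E[n]$. If $\bar x\cup\bar x=0$, then by~\eqref{obstruction} the class of $p(O)$ on $Y$ contains a $K$-rational divisor $D$, and $\pi^*D\sim p^3(O)$.

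Put $\beta=\ob(\Lambda)$. It suffices in each case to arrange that $\bar x\cup\bar x=0$, that (a) holds, and that the obstruction for $\Lambda$ on $Z^\eta$ is
\begin{equation}\label{twist}
\beta\pm\xi\cup\eta,
\end{equation}
with $\beta$ and $\xi$ as in Lemma~\ref{reciprocity}. Indeed, that lemma then gives (b) and the second half of (c). For the first half of (c), take $\eta=0$ and an extension of degree $p$ which splits $\beta$.

\paragraph{Case 1: $\epsilon=1$.}
Let $K\subset\Omega$ be the fixed field of the element $\sigma$ defined by
\[
\sigma Q_1=Q_1+p^2Q_2,\qquad \sigma Q_2=Q_1+(1+p^2)Q_2.
\]
Its determinant is $1$, so $K$ contains a primitive $n$th root of unity $\zeta$. The point $R=pQ_1$ is $K$-rational of order $n$. Put $\theta=\delta_n(R)$. Since $\sigma Q_1-Q_1=T_2$, we have $[p]_*\theta=\delta_p(R)=\xi_0$.

Define a character $\omega\colon\Gamma_K\to\Z/n\Z$ by $e_n(R,\theta(\gamma))=\zeta^{\omega(\gamma)}$. It is unramified outside $\Sigma$, and its reduction modulo $p$ cuts out $L$.

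Choose a modulus $\fm$ supported on $\Sigma$ such that any element congruent to $1$ modulo $\fm$ is an $n$th power at every place in $\Sigma$. Choose a prime $\fq$ inert in $L$. By Dirichlet's theorem for ray classes, there are a prime $\fp\notin\Sigma\cup\{\fq\}$ and an element $w\equiv 1\pmod{\fm}$ with
\[
(w)=\fp\,\fq^p.
\]
Let $\chi\colon\Gamma_K\to\Z/n\Z$ be the Kummer character of $w$ with respect to $\zeta$. Set
\[
x=\theta+\chi R,\qquad \Lambda=n(O).
\]
Then (a) holds. We have $\theta\cup\theta=0$ by~\eqref{obstruction}, because the twist by $\theta$ has a rational point. We also have $\chi R\cup\chi R=0$, because $e_n(R,R)=1$. So $\beta=\pm\,\theta\cup\chi R$ is, up to sign, the class of the cyclic algebra $(\omega,w)$. It is trivial at the places in $\Sigma$, and elsewhere
\[
\inv_v\beta=\pm\frac{v(w)\,\omega(\Frob_v)}{n}.
\]
Thus $\beta$ is trivial away from $\fp$ and $\fq$, and its invariant at $\fq$ has order $p$. By reciprocity, the invariant at $\fp$ has order $p$ too. It follows that $p\beta=0$ and that $\fp$ splits in $L$.

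We have $e_n(R',R'')=e_p(pR',R'')$ for $R'\in E[n]$ and $R''\in E[p]$. In particular, $e_n$ is trivial on $E[p]\times E[p]$. Hence $\bar x\cup\bar x=p\,(x\cup x)=0$. Expanding $(x+\eta)\cup(x+\eta)$ gives~\eqref{twist} with
\[
\xi=\bar x=\xi_0+\psi T_1,\qquad\psi=\chi\bmod p.
\]
The character $\psi$ is ramified at $\fp$ and nowhere else, so Lemma~\ref{reciprocity} applies.

\paragraph{Case 2: $\epsilon=0$.}
This time let $K\subset\Omega$ be the fixed field of the abelian group generated by the scalar $\tau=1+p$ and the element $\sigma$ defined by
\[
\sigma Q_1=Q_1+pQ_2,\qquad \sigma Q_2=Q_1+Q_2.
\]
The point $T_1$ is $K$-rational. We take $\Lambda=(T_1)-(O)$, so that (a) holds.

Put $\theta=\delta_n(T_1)$, represented by $\gamma\mapsto\gamma Q_1-Q_1$, and put $\xi=\delta_p(T_1)=[p]_*\theta$. The cocycle $\xi$ sends $\sigma$ to $T_2$ and $\tau$ to $T_1$. Hence $\xi=\xi_0+\psi T_1$, where $\psi$ is a character of $\Gal(\Omega/K)$ with $\psi(\sigma)=0$ and $\psi(\tau)=1$. For any $x$, formula~\eqref{obstruction} gives $\beta=\pm\,\theta\cup x$, and also gives~\eqref{twist}. As $p\Lambda$ is principal, $p\beta=0$. It remains to choose $x$.

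Consider the modules
\[
N=\{R\in E[n] : pR\in\langle T_1\rangle\},\qquad M=E[n]/\langle T_1\rangle,
\]
which are dual under the Weil pairing. We will take $x$ to come from $\Hp^1(K,N)$. Then $\bar x$ has values in $\langle T_1\rangle$, so $\bar x\cup\bar x=0$. Also $\theta\cup x$ depends only on the image $\theta'\in\Hp^1(K,M)$ of $\theta$.

Let $\fp$ be a prime whose Frobenius in $\Gal(\Omega/K)$ is $\tau$. Let $V$ be the set of places which are inert in $L$ or split completely in $\Omega$. It contains $\Sigma$ but not $\fp$. Only finitely many classes in $\Hp^1(K,M)$ are unramified outside $\Sigma\cup\{\fp\}$. So we may choose a finite set $V_0$ with $\Sigma\subset V_0\subset V$ such that any of these classes which vanishes on $V_0$ vanishes on all of $V$.

We claim that some $x\in\Hp^1(K,N)$, unramified outside $V_0\cup\{\fp\}$, satisfies $\inv_\fp(\theta'\cup x)\neq 0$. If not, Lemma~\ref{duality}(a) provides $\kappa\in\Hp^1(K,M)$ which equals $\theta'$ at $\fp$, vanishes on $V_0$, and is unramified elsewhere. Then $\kappa$ vanishes on $V$. Its restriction to $\Gamma_\Omega$ is a homomorphism which is trivial at a set of primes of density $1$, and so is zero. Hence $\kappa$ is represented by a cocycle on $\Gal(\Omega/K)$.

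Looking at a prime with Frobenius $\sigma$, we see that $\kappa(\sigma)\in(\sigma-1)M$. This group is generated by the images of $pQ_1$ and $T_2$, so it is killed by $p$. Since $\sigma$ and $\tau$ commute,
\[
(\sigma-1)\kappa(\tau)=(\tau-1)\kappa(\sigma)=p\,\kappa(\sigma)=0.
\]
Looking at $\fp$, on the other hand, we get
\[
\kappa(\tau)\in\theta'(\tau)+(\tau-1)M=pQ_1+pM.
\]
Now $\sigma$ fixes $pM$, while $(\sigma-1)pQ_1=T_2$ is nonzero in $M$. This contradiction proves the claim.

Take such an $x$, and let $v\neq\fp$ split in $L$. If $v\in V_0$, then $v$ splits completely in $\Omega$, and $\theta'$ vanishes at $v$. If $v\notin V_0$, then $\theta'$ and $x$ are both unramified at $v$. In either case $\inv_v\beta=0$. Finally, $\fp$ splits in $L$, the character $\psi$ is unramified everywhere, and $\psi(\Frob_\fp)=1$. So Lemma~\ref{reciprocity} applies, and Proposition~\ref{genus1} is proved.

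\medskip
To apply the proposition, we must make sure that the covers of $\Yb$ we build have no extra automorphisms.

\begin{lemma}\label{automorphisms}
Let $\Yb$ be a genus $1$ curve over $\Kb$, let $D$ be a divisor of degree $p$, and let $k\geq 1$. There is a dense open set $U\subset|D|^k$ with the following property. For $(D_1,\dots,D_k)\in U(\Kb)$, the divisor $\Delta=\sum D_i$ is reduced, and every connected Galois cover $X\to\Yb$ with branch locus exactly $\Delta$ satisfies $\Aut X=\Gal(X/\Yb)$.
\end{lemma}

\begin{proof}
Only finitely many automorphisms of $\Yb$ preserve the class of $kD$. As $p\geq 3$, any two of the $kp$ points of $\Delta$ can be moved independently. So we may choose $U$ such that $\Delta$ is reduced and is preserved by no nontrivial automorphism of $\Yb$.

Suppose that the induced map $\phi\colon\Yb\to X/\Aut X$ has degree $m>1$. If $\phi$ were Galois, its group would preserve $\Delta$, by multiplicativity of ramification indices. So $\phi$ is not Galois, which forces $X/\Aut X\cong\Pro^1$ and $m\geq 3$. The Hurwitz bound on $|\Aut X|$ gives $m\leq 42kp$.

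Let $t_1,\dots,t_r$ be the branch points of $X\to\Pro^1$. They include the branch points of $\phi$ and the points of $\phi(\Delta)$. Let $c_i$ be the number of points of $\Delta$ above $t_i$. Every other point of $\Yb$ above $t_i$ is ramified for $\phi$. By Riemann--Hurwitz,
\begin{equation}\label{count}
2m=\sum_{i=1}^r\bigl(m-\#\phi^{-1}(t_i)\bigr)\geq\sum_{i=1}^r\frac{m-c_i}{2}=\frac{rm-kp}{2}.
\end{equation}
That is, $m(r-4)\leq kp$. In particular, only finitely many pairs $(m,r)$ can occur.

Covers of $\Pro^1$ of degree $m$ which are unramified outside $r$ points, with marked points above these, depend on $r-3$ parameters. A given marked curve is isomorphic to $(\Yb,D_1,\dots,D_k)$ for only finitely many elements of $|D|^k$. Since $|D|^k$ has dimension $k(p-1)$, we may shrink $U$ so as to exclude all pairs with $r-3<k(p-1)$.

For the remaining pairs, $3(k(p-1)-1)\leq m(r-4)\leq kp$. The only solution is $p=3$, $k=1$, $m=3$, $r=5$, and it requires equality in~\eqref{count}. But then some $c_i$ is zero, and the corresponding term $(m-c_i)/2$ is not an integer. So equality is impossible, and $m=1$.
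\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{sec:proof}

We treat the two parts in turn.

\paragraph{Part i: the restriction on the genus.}
Let $X$ have genus $g$ and field of moduli $K$. Suppose that $p\mid I$, but that $p\nmid I_v$ for all $v$. We must show that $(g,p)$ is admissible. Let $A$ and $\Pi$ be as in Section~\ref{sec:outline}.

Choose an open normal subgroup $\Pi_0\subset\Pi$ with $\Pi_0\cap A=1$. We may assume that it fixes $\mu_p$, and that it fixes each of the finitely many points of $X(\Kb)$ with nontrivial stabilizer in $A$. Let $H$ be a Sylow $p$-subgroup of $\Pi/\Pi_0$, and let $\Pi'$ be its preimage in $\Pi$. Write $\Gamma_{K'}$ and $\Gamma_\Omega$ for the images of $\Pi'$ and $\Pi_0$ in $\Gamma_K$. Then $[K':K]$ is prime to $p$, the field $K'$ contains $\mu_p$, and $P=\Pi'\cap A$ is a Sylow $p$-subgroup of $A$. We obtain an embedding problem
\[
1\to P\to H\to\Gal(\Omega/K')\to 1.
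\]
Its solutions over $F$ are the same as the lifts of $\Gamma_F\to\Gamma_{K'}$ to $\Pi'$.

Let $w$ be a place of $K'$. As the local indices are prime to $p$, some extension $F_w/K'_w$ of degree prime to $p$ is a field of definition. The corresponding lift $\Gamma_{F_w}\to A\Pi'$ gives an action on the set $A\Pi'/\Pi'$, whose size $[A:P]$ is prime to $p$. Some orbit has size prime to $p$. So after enlarging $F_w$ by an extension of degree prime to $p$, and conjugating the lift by an element of $A$, we have a solution over $F_w$.

Apply Lemma~\ref{approx} to these $F_w$, for $w$ ramified in $\Omega$. Replace $K'$ by the resulting extension, replace $\Omega$ by the compositum, and shrink $\Pi'$ accordingly. The groups $P$ and $H$ are unchanged, and $[K':K]$ is still prime to $p$. At unramified places a solution always exists, so the problem is now solvable over every completion. It is not solvable over $K'$, because $p\mid I$. Hence none of the three cases of Proposition~\ref{hasse} holds. In particular, $P$ is not cyclic and $p^3$ divides $|P|$.

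Let $Y/K'$ be the model of $X/P$ from Lemma~\ref{points}, and let $g_Y$ be its genus. By that lemma, every $K'$-rational divisor on $Y$ has degree divisible by $p$. Applying this to a canonical divisor shows that $g_Y-1$ is a nonnegative multiple of $p$. For $e>1$, let $r_e$ be the number of branch points of $X\to\Yb$ with ramification index $e$. These points form a rational divisor, so $p\mid r_e$. The Riemann--Hurwitz formula reads
\begin{equation}\label{hurwitz}
g-1=|P|\,(g_Y-1)+\sum_{e>1}\frac{|P|\,r_e}{e}\cdot\frac{e-1}{2}.
\end{equation}
The first term is a nonnegative multiple of $p^4$. Each $e$ which occurs is a power of $p$, so $(e-1)/2$ is a multiple of $(p-1)/2$. It therefore suffices to prove that $p^3$ divides $|P|\,r_e/e$ whenever $r_e\neq 0$.

This is clear if $|P|/e\geq p^2$. Inertia groups are cyclic, so the only other possibility is $|P|/e=p$. Then $P$ is abelian, since case 3 of Proposition~\ref{hasse} does not hold. Suppose that $p^2\nmid r_e$. The group $\Gamma_{K'}$ permutes the $r_e$ branch points through the $p$-group $\Gal(\Omega/K')$, so some orbit has size $1$ or $p$. The stabilizer $\Gamma'$ of a point in this orbit is normal of index $1$ or $p$. It acts on the inertia group of that point, which is canonically $\mu_e$, by the cyclotomic character. This is case 2 of Proposition~\ref{hasse}, a contradiction. So $p^2\mid r_e$, and~\eqref{hurwitz} has the form~\eqref{admissible}.

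\paragraph{Part ii: the construction.}
Let $g$ be given by~\eqref{admissible}, so that $(a,b)\neq(0,0)$. Put $\epsilon=0$ if $b=0$, and $\epsilon=1$ otherwise. Take $K,E,Z,Y,\Lambda,D$ from Proposition~\ref{genus1}. Choose finite sets $J$ and $J'$, with $|J'|=2a$, as follows.
\begin{itemize}
\item If $b=0$, let $J$ be empty.
\item If $a=0$, let $|J|=b$.
\item If $a,b\geq 1$, arrange that $|J\cap J'|\in\{1,2\}$ and $|J\cap J'|+2\,|J\setminus J'|=b$.
\end{itemize}
Label $J\cup J'$ as $\{1,\dots,k\}$, and note that $k\geq 1$. For $i\in J$, choose $m_i\in\{1,-1,2\}$ so that $\sum m_i=\epsilon$.

Let $U$ be given by Lemma~\ref{automorphisms}. Since $|D|^k$ is a product of projective spaces over $K$, we may choose a $K$-rational point $(D_1,\dots,D_k)$ of $U$. There are functions $f\in\Kb(Z)$ and $h\in K(Y)$ with
\[
\dv f=\sum_{i\in J}m_i\,\pi^*D_i-p\Lambda,\qquad \dv h=\sum_{i\in J'}\pm D_i,
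\]
where half of the signs are positive. If $a=0$, take $h=1$. Define $C$, $W$, and $X$ by
\[
\Kb(C)=\Kb(Z)(f^{1/p}),\qquad K(W)=K(Y)(\sqrt h),\qquad \Kb(X)=\Kb(Z)(f^{1/p},\sqrt h).
\]
The function $f$ is not a $p$th power: if $J$ is nonempty this is because $p\nmid m_i$, and otherwise because $\Lambda$ is not principal. Hence $C\to\Yb$ has degree $p^3$. As $p$ is odd, $X$ is the normalized fiber product in~\eqref{square}.

Let $\gamma$ be an element of $\Gal(\Kb(Z)/K(Y))=E[p]\rtimes\Gamma_K$. Then $\gamma f/f$ has divisor $p(\Lambda-\gamma\Lambda)$, and $\Lambda-\gamma\Lambda$ is principal. So
\begin{equation}\label{power}
\gamma f/f\in\Kb(Z)^{*p}.
\end{equation}
It follows that $\Kb(X)$ is Galois over $K(Y)$. In particular, the field of moduli of $X$ is contained in $K$. The cover $X\to\Yb$ is branched exactly along $\sum D_i$, so $\Aut X=\Gal(X/\Yb)$ by Lemma~\ref{automorphisms}. Therefore
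\begin{equation}\label{group}
\Pi=\Gal(\Kb(X)/K(Y)).
\end{equation}

The curve $W$ has genus $1+ap$. By the choice of $J$ and $J'$, the cover $X\to\overline{W}$ has exactly $bp$ branch points, each with ramification index $p$. Thus
\[
2g(X)-2=p^3\left(2ap+bp\Bigl(1-\frac1p\Bigr)\right),
\]
and $X$ has genus $g$.

Next we show that an extension $F$ of $K$ is a field of definition of $X$ if and only if it splits $(Z,\Lambda)$. Suppose that $\Lambda$ is linearly equivalent to an $F$-rational divisor $\Lambda'$ on $Z^\eta$. The $F$-rational divisor $\sum m_i\pi^*D_i-p\Lambda'$ is geometrically principal, so it is the divisor of some $f'\in F(Z^\eta)$. The ratio $f'/f$ is a $p$th power in $\Fb(Z)$. Hence $F(Z^\eta)(f'^{1/p},\sqrt h)$ is the function field of a model of $X$.

Conversely, by~\eqref{group}, a model over $F$ gives a continuous action of $\Gamma_F$ on $\Fb(X)$ which extends its action on $\Fb(Y)$. The action preserves $\Fb(Z)$, and its fixed field there is $F(Z^\eta)$ for some $\eta$. By~\eqref{power}, it also preserves the line $\Fb(Z)\cdot f^{1/p}$. By Hilbert's Theorem~90, this line has an invariant generator $uf^{1/p}$. Then $u^pf$ lies in $F(Z^\eta)$. Taking its divisor shows that $\Lambda-\dv u$ is $F$-rational on $Z^\eta$, as required.

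By Proposition~\ref{genus1}, the curve $X$ has a model over every completion of $K$, and the gcd of the degrees over $K$ of its fields of definition containing $K$ is $p$.

It remains to choose the $D_i$ so that the field of moduli is all of $K$. After shrinking $U$, we may assume that it is defined over $K$ and that our construction gives a morphism from $U$ to the coarse moduli space $M_g$. The construction commutes with $\Gamma_K$, so this morphism is defined over $K$. It is not constant, since $X$ determines the pair $(\Yb,\sum D_i)$ up to isomorphism. Restrict it to a suitable $K$-rational line in an affine chart of $|D|^k$, and compose with a suitable rational function on $M_g$ defined over $\Q$. We obtain a nonconstant function $\rho\in K(t)$ whose values, with finitely many exceptions, lie in the fields of moduli of the corresponding curves.

For distinct embeddings $\iota,\iota'\colon K\to\C$, the equation $\rho^{\iota}(t_\iota)=\rho^{\iota'}(t_{\iota'})$ defines a proper subvariety of $K\otimes_\Q\C=\C^{[K:\Q]}$. As $K$ is Zariski dense in this space, there are infinitely many $t\in K$ with $\Q(\rho(t))=K$. For all but finitely many of them, the corresponding curve has field of moduli $K$ and index $p$. Theorem~\ref{main} follows.

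\end{document}
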